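\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsfonts,amsmath,amsthm}
\usepackage[margin=1.35in]{geometry}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cP}{\mathcal{P}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}

\title{A short proof of no blow-up by nonlinear It\^o noise}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Bagnara, Maurelli and Xu proved that a radial, superlinear It\^o noise gives unique global strong solutions to a class of SPDEs containing the 3D Euler equations. We give a short proof of their general theorem: a single stability estimate shows both that the solution is unique and that the Galerkin approximations converge on the original probability space. For the Euler equations we write the solution as a rescaled and time-changed deterministic solution. This reduces the problem to an SDE in the plane and requires less regularity of the initial condition.
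\end{abstract}

\section{Introduction}

This paper concerns the stochastic Euler equations
\begin{equation}\label{eq:Euler}
du+\cP[(u\cdot\nabla)u]\,dt=c\,(1+\|u\|_{W^{1,\infty}}^2)^{\beta/2}\,u\,dW_t
\end{equation}
on a smooth bounded domain of $\R^d$, $d=2,3$, with Leray projector $\cP$ and a real Brownian motion $W$. Bagnara, Maurelli and Xu \cite{BMX23} showed that smooth solutions are global if $\beta>1/2$ and $c>0$, or if $\beta=1/2$ and $c$ is large. They deduced this from their main theorem, which gives global well-posedness for equations
\begin{equation}\label{eq:SDE}
dX_t=b(X_t)\,dt+\sigma(X_t)\,dW_t
\end{equation}
on a triple of Hilbert spaces $E_1\subset\subset E_0\hookrightarrow E_{-1}$, when the noise is radial and strong wherever the drift is large. We give short proofs of both results.

\textbf{Proofs by tightness:} The argument of \cite{BMX23} starts from a bound on the Galerkin approximations, obtained by Khasminskii's method \cite{Kha12} with the Lyapunov function $\log\|x\|_{E_1}$. Most of the work comes afterwards. Fractional estimates in time and the Aubin--Lions--Simon theorem give tightness. Skorokhod's theorem moves the problem to a new probability space, where three further lemmas identify the limit as a weak solution. A separate uniqueness proof and the Yamada--Watanabe principle then make this solution strong. The later no blow-up results of Bagnara \cite{Bag23}, Crisan and Lang \cite{CL24}, and Hong, Li and Liu \cite{HLL24}, in related settings, also go through tightness.

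\textbf{Proofs by direct convergence:} In finite dimensions, Krylov \cite{Kry90} solved locally monotone SDEs by showing that approximate solutions are Cauchy in probability; see also \cite[Section 3.1]{LR15}. Our proof follows this idea. The closest work on SPDEs is by Tang and Wang \cite{TW22}. They obtain strong limits for equations with a cut-off, build a maximal solution, and then exclude explosion. They assume an ``asymptotic quasi monotonicity'' of the approximate coefficients which, as noted in \cite[Remark 4.5]{BMX23}, is not among the hypotheses of \cite{BMX23}.

\textbf{Reduction to the deterministic equations:} A linear noise $u\,dW$ can be removed from the Euler equations by an exponential factor \cite[Section 9]{GV14}, and the resulting random coefficient by a change of time; see \cite{CFF21,BBM26} for versions of the latter step. We adapt this transformation to nonlinear noise. We combine it with the fact that $M-\epsilon\langle M\rangle$ is bounded above for every continuous local martingale $M$ and $\epsilon>0$, which was used to exclude blow-up in \cite{CL24}.

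\textbf{Main results and idea of the proof:} We prove the following.
\begin{itemize}
\item[i)] \textit{Under the hypotheses of \cite{BMX23}, equation \eqref{eq:SDE} has a unique global strong solution, and the Galerkin approximations converge to it in probability} (Theorem \ref{thm:main}).
\item[ii)] \textit{For $\beta$ and $c$ as above, equation \eqref{eq:Euler} has a unique global strong solution in $H^m$ for data in $H^m$, for every integer $m>d/2+1$} (Theorem \ref{thm:Euler}).
\end{itemize}
For (i) we keep the Lyapunov function of \cite{BMX23}, but we apply the compact embedding to the coefficients instead of the laws. The maps $b$ and $\sigma$ send a closed ball of $E_1$ to compact subsets of $E_{-1}$, on which the Galerkin projections converge uniformly. So, with high probability, a Galerkin solution satisfies \eqref{eq:SDE} itself up to a uniformly small error. The estimate needed for uniqueness then gives existence too. Beyond It\^o calculus and finite-dimensional SDEs with locally Lipschitz coefficients, we use only the maximal inequality for non-negative supermartingales.

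For (ii) we write $u_t=\lambda_t\,v(\theta_t)$, where $v$ is the classical local solution without noise and $(\lambda,\theta)$ solves a planar SDE. The noise slows down the clock $\theta$ so much that it never reaches the blow-up time of $v$.

\textbf{Organization of the paper:} Section 2 states the general theorem, and Sections 3 and 4 prove it. Section 5 treats the Euler equations. The Appendix, which is not used elsewhere, recovers the complementary result of \cite{BMX23} that weak solutions exist without any monotonicity.

\section{Assumptions and Main Results}

Let $E_1\subset\subset E_0\hookrightarrow E_{-1}$ be separable Hilbert spaces, the first embedding being compact and the second continuous. We write $\|\cdot\|_i$ and $\langle\cdot,\cdot\rangle_i$ for the norm and scalar product of $E_i$. All filtrations are complete and right-continuous, $W$ is a real $(\mathcal F_t)$-Brownian motion, and initial conditions are $\mathcal F_0$-measurable, with no moment condition.

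\begin{definition}\label{def:sol}
A global solution of \eqref{eq:SDE} is an adapted process $X$ with paths in $C([0,\infty);E_0)$ such that, almost surely,
\[
X_t=X_0+\int_0^tb(X_r)\,dr+\int_0^t\sigma(X_r)\,dW_r\quad\text{in }E_{-1},\text{ for all }t\ge0.
\]
It is strong if it is adapted to the augmented filtration of $X_0$ and $W$. We speak of a weak solution when the filtered probability space and $W$ may be chosen together with $X$.
\end{definition}

The following hypotheses are those of \cite{BMX23}. We omit the density of the embeddings and an interpolation inequality, which are also assumed there but are not needed here.

\begin{assumption}\label{A:proj}
There are $e_1,e_2,\ldots\in E_1$ spanning a dense subspace of $E_{-1}$, and a constant $C$, such that the $E_{-1}$-orthogonal projections $\Pi_n$ onto $E^n=\operatorname{span}\{e_1,\ldots,e_n\}$ satisfy $\|\Pi_nx\|_1\le C\|x\|_1$ for all $n$ and all $x\in E_1$.
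\end{assumption}

On $E^n$ we set $b_n=\Pi_nb$ and $\sigma_n=\Pi_n\sigma$.

\begin{assumption}\label{A:drift} The drift and the initial condition satisfy:
\begin{itemize}
\item[a)] $b$ is a continuous map from $E_0$ to $E_{-1}$, bounded on balls.
\item[b)] For some $R\ge1$ and some Borel $g:E_1\to[0,\infty)$, bounded on balls, we have $\langle b_n(x),x\rangle_1\le g(x)\|x\|_1^2$ for all $n$ and all $x\in E^n$ with $\|x\|_1\ge R$.
\item[c)] Each $b_n$ is locally Lipschitz on $E^n$.
\item[d)] $X_0$ takes values in $E_1$.
\item[e)] For some increasing $k\ge0$ and all $x,y\in E_0$,
\[
\langle b(x)-b(y),x-y\rangle_{-1}\le k(\|x\|_0\vee\|y\|_0)\,\|x-y\|_{-1}^2 .
\]
\end{itemize}
\end{assumption}

\begin{assumption}\label{A:noise} The noise coefficient satisfies:
\begin{itemize}
\item[a)] $\sigma$ is a continuous map from $E_0$ to $E_{-1}$, bounded on balls.
\item[b)] For some $G,L>0$, some Borel $f:E_1\to\R$, bounded on balls, and all $x\in E_1$ with $\|x\|_1\ge R$,
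\[
\sigma(x)=f(x)x\ \text{ if }g(x)>G,\qquad \|\sigma(x)\|_1\le L\|x\|_1\ \text{ if }g(x)\le G.
\]
\item[c)] For some $K\ge0$, we have $f(x)^2\ge2g(x)-K$ whenever $\|x\|_1\ge R$ and $g(x)>G$.
\item[d)] Each $\sigma_n$ is locally Lipschitz on $E^n$.
\item[e)] For some increasing $h\ge0$ and all $x,y\in E_0$,
\[
\|\sigma(x)-\sigma(y)\|_{-1}\le h(\|x\|_0\vee\|y\|_0)\,\|x-y\|_{-1}.
\]
\end{itemize}
\end{assumption}

\begin{theorem}[{\cite[Theorem 2.9]{BMX23}}]\label{thm:main}
Let Assumptions \ref{A:proj}, \ref{A:drift} and \ref{A:noise} hold. Then \eqref{eq:SDE} has a global strong solution starting from $X_0$. Any two global solutions on the same filtered space, with the same $W$ and $X_0$, are indistinguishable.
\end{theorem}

\section{Estimates for Approximate Solutions}

We use two standard inequalities. If $S\ge0$ is continuous and adapted, and $S-S_0$ is a local martingale, then
\begin{equation}\label{eq:max}
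\Prob\Big(\sup_{t\ge0}S_t\ge A\Big)\le\E\Big[1\wedge\frac{S_0}{A}\Big],\qquad A>0.
\end{equation}
This follows from the maximal inequality for the non-negative supermartingale $\mathbf 1_{\{S_0<A\}}S$. Next, for an $E_{-1}$-valued It\^o integrand $H$,
\begin{equation}\label{eq:int}
\Prob\Big(\Big\|\int_0^tH\,dW\Big\|_{-1}>\delta\Big)\le\delta+\Prob\Big(\int_0^t\|H\|_{-1}^2\,dr\ge\delta^3\Big),\qquad\delta>0.
\end{equation}
To see this, stop when $\int\|H\|_{-1}^2\,dr$ reaches $\delta^3$, and use Chebyshev's inequality and the It\^o isometry.

The Galerkin equation
\[
dX^n_t=b_n(X^n_t)\,dt+\sigma_n(X^n_t)\,dW_t,\qquad X^n_0=\Pi_nX_0,
\]
has locally Lipschitz coefficients on $E^n$, so it has a strong solution up to an explosion time. Let
\[
\tau^n_N=\inf\{t\ge0:\|X^n_t\|_1\ge N\},\qquad\cK_N=\{x\in E_1:\|x\|_1\le N\}.
\]
The two conditions (e) are not used in this section.

\begin{lemma}\label{lem:bound}
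For every $T>0$, we have $p_{N,T}:=\sup_n\Prob(\tau^n_N\le T)\to0$ as $N\to\infty$. In particular, each $X^n$ is global.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:bound}]
Take a non-decreasing $C^2$ function $\phi$ with $\phi=0$ on $[0,R^2]$ and $\phi(y)=\log y$ for $y\ge4R^2$, and let $V(x)=\phi(\|x\|_1^2)$. By It\^o's formula the drift of $V(X^n)$ is $\mathcal L_nV(X^n)$, where, with $y=\|x\|_1^2$,
\[
\mathcal L_nV(x)=\phi'(y)\big(2\langle b_n(x),x\rangle_1+\|\sigma_n(x)\|_1^2\big)+2\phi''(y)\langle\sigma_n(x),x\rangle_1^2,\qquad x\in E^n.
\]
This vanishes if $\|x\|_1\le R$. If $\|x\|_1\ge2R$ and $g(x)>G$, then $\sigma_n(x)=f(x)x$ and
\[
\mathcal L_nV(x)\le2g(x)+f(x)^2-2f(x)^2\le K.
\]
At any other point, either $g(x)\le G$ and $\|\sigma_n(x)\|_1\le CL\|x\|_1$, or $\|x\|_1<2R$ and $\sigma_n(x)=f(x)x$. In both cases $g(x)$ and $\|\sigma_n(x)\|_1/\|x\|_1$ are bounded independently of $n$ and $x$. Since $y\phi'(y)\ge0$ and $y^2\phi''(y)$ are bounded, we conclude that $\mathcal L_nV\le c_0$ on $E^n$, with $c_0\ge0$ independent of $n$.

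Therefore, on $[0,T\wedge\tau^n_N]$,
\[
0\le V(X^n_t)\le\phi(C^2\|X_0\|_1^2)+c_0T+(\text{a local martingale starting at }0).
\]
Apply \eqref{eq:max} to the right side, stopped at $T\wedge\tau^n_N$. For $N\ge2R$ this gives
\[
\Prob(\tau^n_N\le T)\le\E\Big[1\wedge\frac{\phi(C^2\|X_0\|_1^2)+c_0T}{2\log N}\Big],
\]
which tends to $0$ by dominated convergence.
\end{proof}

The next lemma is deterministic. It takes the place of the tightness argument.

\begin{lemma}\label{lem:compact}
For every $N$, the ball $\cK_N$ is compact in $E_0$, and:
\begin{itemize}
\item[a)] $\varepsilon_{n,N}:=\sup_{x\in\cK_N}\big(\|(I-\Pi_n)b(x)\|_{-1}+\|(I-\Pi_n)\sigma(x)\|_{-1}\big)\to0$ as $n\to\infty$.
\item[b)] For every $\eta>0$ there is $\delta>0$ such that $\|x-y\|_0\le\eta$ whenever $x,y\in\cK_N$ and $\|x-y\|_{-1}\le\delta$.
\end{itemize}
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:compact}]
A sequence in $\cK_N$ has a subsequence converging to a point of $\cK_N$ weakly in $E_1$, hence strongly in $E_0$. So $\cK_N$ is compact in $E_0$, and $b(\cK_N)$ and $\sigma(\cK_N)$ are compact in $E_{-1}$. The contractions $I-\Pi_n$ of $E_{-1}$ tend to $0$ pointwise, hence uniformly on compact sets, which proves (a). Part (b) holds because a continuous injection of a compact metric space, here $(\cK_N,\|\cdot\|_0)\to E_{-1}$, has a uniformly continuous inverse on its image.
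\end{proof}

\section{Global Solution and Pathwise Uniqueness}

We compare two processes that solve \eqref{eq:SDE} up to an error $\varepsilon\ge0$.

\begin{lemma}\label{lem:stab}
For $i=1,2$, let $Y^i$ be a continuous adapted $E_0$-valued process with It\^o differential $dY^i=B^i\,dt+\Sigma^i\,dW$ in $E_{-1}$. Let $\tau\le T$ be a stopping time and $\rho,\varepsilon\ge0$ constants such that, for $t<\tau$ and $i=1,2$,
\[
\|Y^i_t\|_0\le\rho,\qquad\|B^i_t-b(Y^i_t)\|_{-1}+\|\Sigma^i_t-\sigma(Y^i_t)\|_{-1}\le\varepsilon.
\]
Set $Z=Y^1-Y^2$ and $\kappa=1+2k(\rho)+2h(\rho)^2$. Then, for every $\delta>0$,
\[
\Prob\Big(\sup_{t\le\tau}\|Z_t\|_{-1}\ge\delta\Big)\le\E\Big[1\wedge\frac{e^{\kappa T}}{\delta^2}\big(\|Z_0\|_{-1}^2+12T\varepsilon^2\big)\Big].
\]
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:stab}]
Write $z=\|Z\|_{-1}$. By the two conditions (e), the drift of $z^2$ before time $\tau$ is
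\[
2\langle Z,B^1-B^2\rangle_{-1}+\|\Sigma^1-\Sigma^2\|_{-1}^2\le2k(\rho)z^2+4\varepsilon z+(h(\rho)z+2\varepsilon)^2\le\kappa z^2+12\varepsilon^2.
\]
Hence, on $[0,\tau]$,
\[
0\le e^{-\kappa t}z_t^2\le z_0^2+12T\varepsilon^2+(\text{a local martingale starting at }0).
\]
Apply \eqref{eq:max} to the right side, stopped at $\tau$, with $A=e^{-\kappa T}\delta^2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
\emph{Uniqueness.} Apply Lemma \ref{lem:stab} to two solutions, with $\varepsilon=0$ and with $\tau$ the minimum of $T$ and the first time one of them has $E_0$-norm at least $\rho$. The solutions agree on $[0,\tau]$. Now let $\rho,T\to\infty$.

\emph{Convergence.} Fix $T,N,\eta>0$, and take $\delta$ from Lemma \ref{lem:compact}-(b). With $\tau=T\wedge\tau^n_N\wedge\tau^m_N$,
\[
\Prob\Big(\sup_{t\le T}\|X^n_t-X^m_t\|_0>\eta\Big)\le2p_{N,T}+\Prob\Big(\sup_{t\le\tau}\|X^n_t-X^m_t\|_{-1}\ge\delta\Big).
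\]
Lemma \ref{lem:stab} applies to $X^n$ and $X^m$ with $\rho=\sup_{x\in\cK_N}\|x\|_0$ and $\varepsilon=\varepsilon_{n,N}\vee\varepsilon_{m,N}$. As $n,m\to\infty$, both $\varepsilon$ and $\|\Pi_nX_0-\Pi_mX_0\|_{-1}$ tend to $0$, and so does the last probability. Letting $N\to\infty$ and using Lemma \ref{lem:bound}, we see that $(X^n)$ is Cauchy in probability in $C([0,T];E_0)$ for every $T$. Its limit $X$ has paths in $C([0,\infty);E_0)$ and, like each $X^n$, is adapted to the augmented filtration of $X_0$ and $W$.

\emph{The limit is a solution.} Along a subsequence, $X^n\to X$ in $C([0,T];E_0)$ almost surely. By Assumption \ref{A:drift}-(a), almost surely,
\[
\|b_n(X^n_t)-b(X_t)\|_{-1}\le\|b(X^n_t)-b(X_t)\|_{-1}+\|(I-\Pi_n)b(X_t)\|_{-1}\to0
\]
pointwise and boundedly on $[0,T]$, hence in $L^2(0,T)$. The same holds for $\sigma$. By \eqref{eq:int}, each term of the integrated Galerkin equation converges in probability to the corresponding term for $X$. So the identity in Definition \ref{def:sol} holds almost surely for each $t$, and by continuity for all $t$ at once.
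\end{proof}

\begin{remark}
Lemma \ref{lem:compact}-(a) and the first display in the proof of Lemma \ref{lem:stab} show that, on each ball of $E_1$, an asymptotic monotonicity like the one assumed in \cite{TW22} holds automatically. Theorem \ref{thm:main} is still not a direct application of \cite[Theorem 2.1]{TW22}. That result requires the growth rate of the strong norm to be controlled by the weak norm, whereas $f$ and $g$ are only assumed bounded on balls of $E_1$.
\end{remark}

\section{The Stochastic Euler Equations}

Let $D\subset\R^d$, $d=2,3$, be a smooth, bounded, simply connected domain. Let $\cH^m$ be the space of divergence-free fields in $H^m(D)$ that are tangent to $\partial D$. Equation \eqref{eq:Euler} is \eqref{eq:SDE} with
\[
b(u)=-\cP[(u\cdot\nabla)u],\qquad\sigma(u)=F(\|u\|_{W^{1,\infty}})\,u,\qquad F(y)=c(1+y^2)^{\beta/2}.
\]
A solution in $\cH^m$ is a solution in the sense of Definition \ref{def:sol} with $E_0=\cH^m$ and $E_{-1}=\cH^{m-1}$. For integers $m>d/2+1$ we have $H^m\hookrightarrow W^{1,\infty}$, the projector $\cP$ is bounded on $H^m$, and the following classical estimates hold \cite[Section 2.1]{GV14}, with positive constants depending on $D$ and $m$:
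\begin{align}
\|b(w)\|_{H^{m-1}}+\|(I-\cP)[(w\cdot\nabla)w]\|_{H^m}&\le C'_m\|w\|_{H^m}^2,&&w\in\cH^m,\label{eq:prod}\\
|\langle b(w),w\rangle_{H^m}|&\le C_m\|w\|_{W^{1,\infty}}\|w\|_{H^m}^2,&&w\in\cH^{m+1}.\label{eq:comm}
\end{align}

\begin{assumption}\label{A:Euler}
Either $\beta>1/2$ and $c>0$, or $\beta=1/2$ and $c>\sqrt{2C_m}$.
\end{assumption}

\begin{theorem}\label{thm:Euler}
Let $m\ge s>d/2+1$ be integers and let Assumption \ref{A:Euler} hold. For every $\cH^m$-valued initial condition $u_0$, equation \eqref{eq:Euler} has a global strong solution in $\cH^m$. It is pathwise unique among solutions in $\cH^s$.
\end{theorem}

\begin{remark}
The case $m=s+1$, $s>d/2+2$ gives \cite[Theorem 5.2]{BMX23}, with the same threshold for $c$, since the constant $\tilde C$ there is $C_{s+1}$. The case $m=s$ confirms the expectation in \cite[Remark 5.3]{BMX23} that the regularity requirements can be lowered.
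\end{remark}

We use the local theory of the equations without noise \cite{EM70,Tem75,KL84}. For an integer $m>d/2+1$ and $v_0\in\cH^m$, it states the following.
\begin{itemize}
\item[(D1)] The problem $\dot v=b(v)$, $v(0)=v_0$ has a maximal solution $v\in C([0,T^*);\cH^m)$, and every $\cH^m$-continuous solution is a restriction of it. If $T^*<\infty$, then $\|v\|_{H^m}$ is unbounded.
\item[(D2)] If $v_0\in\cH^{m+1}$, then $v\in C([0,T^*);\cH^{m+1})$.
\item[(D3)] For each $T$, the set $\{v_0:T^*>T\}$ is open in $\cH^m$, and $v_0\mapsto v$ is continuous from this set to $C([0,T];\cH^m)$.
\end{itemize}

\begin{lemma}\label{lem:det}
Let $a(r)=\|v(r)\|_{W^{1,\infty}}$. For $r<T^*$,
\begin{equation}\label{eq:energy}
\|v(r)\|_{H^m}\le\|v_0\|_{H^m}\exp\Big(C_m\int_0^ra(r')\,dr'\Big).
\end{equation}
On an interval where $\|v\|_{H^m}\le j$, the function $a$ is Lipschitz with a constant depending only on $D$, $m$ and $j$.
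\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:det}]
If $v_0\in\cH^{m+1}$, then $v$ is $C^1$ in $\cH^m$ by (D2), and \eqref{eq:energy} follows from \eqref{eq:comm} and Gr\"onwall's lemma. The general case follows from (D3), because $\cH^{m+1}=\cP H^{m+1}$ is dense in $\cH^m$.

If $m>d/2+2$, the second claim is immediate from \eqref{eq:prod} and $H^{m-1}\hookrightarrow W^{1,\infty}$. This covers the range of \cite{BMX23}. In general, let $q=(I-\cP)[(v\cdot\nabla)v]$, so that $\dot v+(v\cdot\nabla)v=q$. Along the flow of $v$, the fields $v$ and $\nabla v$ have time derivatives $q$ and $\nabla q-(\nabla v)^2$. By \eqref{eq:prod}, both are bounded in $L^\infty$ by a constant times $j^2$. The flow consists of $C^1$ diffeomorphisms of $\overline D$, so composing with it preserves supremum norms, and the claim follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Euler}]
\emph{Construction.} Take $v_0=u_0$ and consider the planar SDE
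\begin{equation}\label{eq:planar}
d\lambda_t=F\big(\lambda_ta(\theta_t)\big)\lambda_t\,dW_t,\qquad d\theta_t=\lambda_t\,dt,\qquad(\lambda_0,\theta_0)=(1,0).
\end{equation}
Its coefficients are random only through $u_0$, on which they depend measurably by (D3). For any solution, $\lambda$ is a stochastic exponential, so $\lambda>0$ and $\theta$ increases. By Lemma \ref{lem:det}, the coefficients are bounded and Lipschitz, with non-random constants, on the rectangle where $|\lambda|\le j$ and $\sup_{[0,\theta]}\|v\|_{H^m}\le j$. By (D1) this rectangle is closed. So \eqref{eq:planar} has a pathwise unique strong solution up to the first time $\zeta_j$ at which $\lambda_t\vee\|v(\theta_t)\|_{H^m}\ge j$. For $t<\zeta:=\lim_j\zeta_j$, put
\[
u_t=\lambda_t\,v(\theta_t).
\]
This process is continuous in $\cH^m$. Since $b$ is quadratic and $\|u_t\|_{W^{1,\infty}}=\lambda_ta(\theta_t)$, the product rule in $\cH^{m-1}$ gives
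\[
du_t=\lambda_t^2\,b(v(\theta_t))\,dt+v(\theta_t)\,d\lambda_t=b(u_t)\,dt+\sigma(u_t)\,dW_t.
\]

\emph{No blow-up.} By Assumption \ref{A:Euler}, there are $p\in(0,1)$ and $K'\ge0$ such that
\[
C_my\le\tfrac{1-p}{2}F(y)^2+K'\quad\text{for all }y\ge0.
\]
Indeed, any $p$ works if $\beta>1/2$, and $p=1-2C_m/c^2$ works if $\beta=1/2$. Let $M_t=\int_0^tF(\|u_r\|_{W^{1,\infty}})\,dW_r$, so that $\lambda=\exp(M-\frac12\langle M\rangle)$, and let $S=\exp(pM-\frac{p^2}2\langle M\rangle)$. Applying \eqref{eq:max} to $S_{\cdot\wedge\zeta_j}$ and letting $j\to\infty$ shows that $\sup_{t<\zeta}S_t<\infty$ almost surely. A change of variable in \eqref{eq:energy} gives
\begin{equation}\label{eq:clock}
\|v(\theta_t)\|_{H^m}\le\|u_0\|_{H^m}\exp\Big(C_m\int_0^t\|u_r\|_{W^{1,\infty}}\,dr\Big).
\end{equation}
The exponent is at most $\frac{1-p}2\langle M\rangle_t+K't$. Therefore
\[
\|u_t\|_{H^m}\le\|u_0\|_{H^m}\,e^{K't}S_t^{1/p},\qquad\text{and also}\qquad\lambda_t\le S_t^{1/p}.
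\]
So, almost surely on $\{\zeta<\infty\}$, both $\lambda$ and $\|u\|_{H^m}$ are bounded on $[0,\zeta)$, and by \eqref{eq:clock} so is $\|v(\theta)\|_{H^m}$. This contradicts the definition of $\zeta$. Hence $\zeta=\infty$ almost surely.

\emph{Uniqueness.} Let $\tilde u$ be a solution in $\cH^s$ starting from $u_0$. Let $\tilde\lambda$ be the stochastic exponential of $\int F(\|\tilde u\|_{W^{1,\infty}})\,dW$, and let $\tilde\theta_t=\int_0^t\tilde\lambda_r\,dr$. By It\^o's formula, $w=\tilde u/\tilde\lambda$ satisfies $dw=\tilde\lambda\,b(w)\,dt$. Thus, path by path, $w\circ\tilde\theta^{-1}$ is an $\cH^s$-continuous solution of the deterministic equations. By (D1) and (D2) it is a restriction of $v$, that is, $\tilde u=\tilde\lambda\,v(\tilde\theta)$. Then $(\tilde\lambda,\tilde\theta)$ solves \eqref{eq:planar}, so it equals $(\lambda,\theta)$, and $\tilde u=u$.
\end{proof}

\section{Appendix}

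Without the conditions (e), \cite[Theorem 4.4]{BMX23} still provides a weak solution. For this statement we do use tightness, but not Skorokhod's representation. The limit is identified by the classical device of Riemann sums; compare \cite{KP91}.

\begin{theorem}\label{thm:weak}
Let Assumptions \ref{A:proj}, \ref{A:drift}-(a--d) and \ref{A:noise}-(a--d) hold. Then \eqref{eq:SDE} has a global weak solution whose initial value has the law of $X_0$.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:weak}]
Fix $N$ and $T$. The drift and diffusion coefficient of $Y^n=X^n_{\cdot\wedge\tau^n_N}$ are bounded in $E_{-1}$, uniformly in $n$. By the Burkholder--Davis--Gundy inequality, $\E\|Y^n_t-Y^n_r\|_{-1}^4\le C_{N,T}|t-r|^2$ on $[0,T]$. By Kolmogorov's criterion, the $\frac15$-H\"older seminorms of the $Y^n$ in $E_{-1}$ are bounded in $L^4(\Omega)$. A set of $\cK_N$-valued paths with bounded seminorm is relatively compact in $C([0,T];E_0)$, by Lemma \ref{lem:compact}-(b) and the Arzel\`a--Ascoli theorem. Together with Lemma \ref{lem:bound}, this shows that the laws of $(X^n,W)$ are tight on $\mathcal C=C([0,\infty);E_0\times\R)$.

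Pass to a subsequence along which these laws converge to some $\Q$, and let $(x,w)$ be the canonical process on $\mathcal C$. Under $\Q$, the variable $x_0$ has the law of $X_0$ and $w$ is a Brownian motion. Its increments after time $r$ are independent of $(x,w)|_{[0,r]}$, because independence is preserved by weak limits. So $w$ is a Brownian motion for the augmented canonical filtration.

Fix $t$, write $[r]_j=\lfloor jr\rfloor/j$, and define
\begin{align*}
\Phi_j(x,w)&=\Big\|x_t-x_0-\int_0^tb(x_r)\,dr-\int_0^t\sigma(x_{[r]_j})\,dw_r\Big\|_{-1},\\
\Psi_j(x)&=\int_0^t\|\sigma(x_r)-\sigma(x_{[r]_j})\|_{-1}^2\,dr.
\end{align*}
The $dw$-integral is a finite sum, so both functions are continuous on $\mathcal C$. By the Galerkin equation,
\[
\Phi_j(X^n,W)=\Big\|\int_0^t\big(\sigma(X^n_r)-\sigma(X^n_{[r]_j})\big)\,dW_r-\Delta_n\Big\|_{-1},
\]
where $\Delta_n=\int_0^t(I-\Pi_n)b(X^n_r)\,dr+\int_0^t(I-\Pi_n)\sigma(X^n_r)\,dW_r$. By Lemma \ref{lem:bound}, Lemma \ref{lem:compact}-(a) and \eqref{eq:int}, $\Delta_n\to0$ in probability. The portmanteau theorem and \eqref{eq:int} now give, for every $\delta>0$,
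\begin{align*}
\Q(\Phi_j>2\delta)&\le\liminf_n\Prob\big(\Phi_j(X^n,W)>2\delta\big)\\
&\le\delta+\limsup_n\Prob\big(\Psi_j(X^n)\ge\delta^3\big)\le\delta+\Q(\Psi_j\ge\delta^3).
\end{align*}
As $j\to\infty$, $\Psi_j\to0$ at every point of $\mathcal C$. Hence $\Phi_j\to0$ in $\Q$-probability and, by \eqref{eq:int}, the Riemann sums converge in $\Q$-probability to $\int_0^t\sigma(x_r)\,dw_r$. So $(x,w)$ satisfies the identity in Definition \ref{def:sol} almost surely for each $t$, and by continuity for all $t$ at once.
\end{proof}

\end{document}
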